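\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\sep}{\operatorname{sep}}

\begin{document}

\title{\bf High-dimensional classification by convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary classification by polytopes with at most $k$ vertices in $\R^d$.
Long and Warmuth asked about the VC-dimension of this class in 1990, and the known
bounds are of the orders $kd$ and $kd^2\ln k$. We prove that its exact order is
$kd^2\ln(ke/d)$ for all $k\ge d\ge4$, and $k^3$ for $k\le d$. Thus, for $k\ge d$
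it is the number of parameters multiplied by the complexity penalty for selecting
$d$ features out of $k$. This determines the minimax misclassification excess
risk, which a penalized classifier attains without knowing $k$. We also find how
the dimension decreases under a margin condition, and show that the lower bound
persists for binary features. As a consequence, the worst-case size of a linear
program describing a Boolean function of $\nu$ variables is of the order
$2^{\nu/3}$, which closes an exponential gap left by Hrube\v{s} and Talebanfard.
\end{abstract}

\section{Introduction}\label{sec:intr}

Convex polytopes are among the most basic nonlinear decision regions in
statistical learning. A polytope can be described by its facets or by its
vertices. In high dimensions either description may be exponentially longer than
the other, so the two lead to different statistical problems.

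Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of
$(X,Y)\in\R^d\times\{0,1\}$, and let $p(x)=P(Y=1\mid X=x)$. Write
$R(\eta)=P(Y\ne\eta(X))$ for the error of a classifier $\eta$, and
$\eta^*(x)=I\{p(x)\ge1/2\}$ for the Bayes rule. A data-driven classifier
$\widehat\eta$ is judged by its excess risk
$\cE(\widehat\eta,\eta^*)=ER(\widehat\eta)-R(\eta^*)$. If $\eta^*$ belongs to a
class of Vapnik-Chervonenkis (VC) dimension $V\le n$, the minimax excess risk is
of the order $\sqrt{V/n}$ (see Boucheron, Bousquet and Lugosi, 2005). Finding the
rate therefore amounts to finding $V$.

For polytopes with $k$ facets this has been done. Blumer {\em et al.} (1989)
proved the upper bound $O(kd\ln k)$, and Csik\'os, Mustafa and Kupavskii (2019)
showed that it is sharp for $d\ge4$. Up to a logarithm, the VC-dimension here is
the number of parameters.

Much less is known for polytopes with $k$ vertices. In work first presented in
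1990, Long and Warmuth (1994) asked whether their VC-dimension is even polynomial
in $k$ and $d$. Kupavskii (2020) answered positively with the bound
$8kd^2\log_2k$, and gave a lower bound of the order $kd$. We are not aware of
later improvements. In particular, it was not known whether the second factor $d$
is necessary.

A similar gap appears in the theory of linear programming. Hrube\v{s} and
Talebanfard (2023) asked how many inequalities are needed to describe an
arbitrary subset of $\{0,1\}^\nu$ when auxiliary real variables are allowed. They
proved that $O(2^{\nu/2})$ suffice and that $2^{(1-o(1))\nu/3}$ may be necessary.
The upper bound corresponds to storing a constant number of bits in each
coefficient of the program.

In this paper we close both gaps. We show that for $k\ge d\ge4$ each of the $kd$
coordinates of the vertices carries, in order, $d\ln(ke/d)$ bits.

This bound parallels a result of Abramovich and Grinshtein (2019) for sparse
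logistic regression. Their penalty $d_0\ln(ke/d_0)$ for selecting $d_0$ features
out of $k$ comes from counting supports, and they showed that it is also the order
of the VC-dimension of sparse linear classifiers. Their lower bound, for which
they thank Noga Alon, splits the features into $d_0$ blocks and encodes labels by
the position of the nonzero coefficient in each block. Sparsity is present in our
problem too, since by Carath\'eodory's theorem a point of a polytope is a convex
combination of at most $d+1$ vertices. Our construction gives a similar block structure to this
hidden sparse vector. The new difficulty is that the support is not ours to
choose: a point is classified as positive if {\em any} support represents it. We
link the blocks so that the best support is determined by the digits of a single
real parameter, and then let all the parameters share the same blocks.

Several other ingredients have predecessors. Reading many labels from the digits
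of one parameter is the bit extraction method of Goldberg and Jerrum (1995) and
Bartlett, Maiorov and Meir (1998). It relies on nonconvex operations, which we
avoid by storing the square of each parameter separately. Polygons with
exponentially many sides were obtained from small linear programs by Amenta and
Ziegler (1999), Ben-Tal and Nemirovski (2001) and, for the parabola, Bogomolov
{\em et al.} (2015). Our Lemma~\ref{lem:blocks} is a version of these
constructions with large blocks and few equations. The use of successively finer
polygons to realize all labelings goes back to convex Venn diagrams (R\'enyi,
R\'enyi and Sur\'anyi, 1951). In dimensions below 16 we adapt a construction of
Pach and Tardos (2013) and Kupavskii, Mustafa and Pach (2016).

Section~\ref{sec:notation} introduces the linked blocks, and Section~\ref{sec:vc}
states the main result. Minimax risk bounds are derived in
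Section~\ref{sec:risk}. Section~\ref{sec:margin} treats classes separated by a
margin. Section~\ref{sec:binary} deals with binary features and Boolean
functions. Proofs are collected in the Appendix.

\section{Notation and preliminaries}\label{sec:notation}

Let $\cC(k,d)$ be the set of classifiers $I\{x\in\conv(w_1,\ldots,w_k)\}$ with
$w_1,\ldots,w_k\in\R^d$, and let $V(k,d)$ be its VC-dimension. Define
$$
\Lambda(k,d)=k\,r^2\ln\frac{ke}{r},\qquad r=\min(k,d).
$$

It is convenient to work with cones. Let $V_+(k,d)$ be the VC-dimension of the
classifiers
$$
I\{x=W\beta\ \text{ for some }\beta\ge0\},\qquad W\in\R^{d\times k}.
$$
Here $x$ is the right-hand side of a linear program, and its label says whether
the program is feasible. Both $V$ and $V_+$ are nondecreasing in $k$ and $d$, and
\begin{equation}\label{eq:cones}
V_+(k,d)\le V(k+1,d),\qquad V(k,d)\le V_+(k,d+1).
\end{equation}
Indeed, on a finite set the cone generated by $w_1,\ldots,w_k$ agrees with
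$\conv(0,Tw_1,\ldots,Tw_k)$ for large $T$. For the second inequality, append a
coordinate equal to one to all the vectors.

Fix integers $B\ge2$ and $L\ge1$. Consider $L$ blocks of variables
$y_l=(y_{l0},\ldots,y_{lB})$, and let $o_a=1$ for odd $a$ and $o_a=0$ for even
$a$. Let $\cY$ be the set of nonnegative solutions of the $2L-1$ equations
\begin{equation}\label{eq:blocks}
\sum_{a=0}^B y_{la}=1\quad(1\le l\le L),\qquad
\sum_{a=0}^B a\,y_{l-1,a}=B\sum_{a=0}^B o_a\,y_{la}\quad(2\le l\le L).
\end{equation}
Define two linear forms
$$
t(y)=B^{L-1}\sum_{a=0}^B a\,y_{La},\qquad
u(y)=\sum_{a=0}^B a^2y_{1a}+\sum_{l=2}^LB^{2(l-1)}\sum_{a=0}^B(a^2-o_a)\,y_{la}.
$$
Finally, let $\psi(\tau)=\{\tau\}(1-\{\tau\})$, where $\{\tau\}$ is the
fractional part of $\tau$.

\begin{lemma}\label{lem:blocks}
For every $\tau\in[0,B^L]$,
$$
\min\{u(y):\ y\in\cY,\ t(y)=\tau\}=\tau^2+\psi(\tau).
$$
The minimum is attained by a vector with at most two nonzero entries in each
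block.
\end{lemma}

The minimum is convex in $\tau$, as it must be for a linear program. However,
if $\tau^2$ is supplied separately and subtracted, what remains is a periodic
function with $B^L$ periods. This is what allows a convex set to read the digits
of a number.

\section{VC-dimension bounds}\label{sec:vc}

Consider an $m\times s$ table of real numbers $\theta_{ij}$, each of which encodes
$b$ labels by its digits in base 4. We store the numbers and their squares in $2m$
columns of $W$. A design point selects one entry $\theta$ of the table and a
digit position $g$, and asks whether the system
$$
y\in\cY,\qquad t(y)=4^g\theta,\qquad u(y)\le16^g\theta^2+\tfrac16
$$
is feasible. By Lemma~\ref{lem:blocks} this holds if and only if
$\psi(4^g\theta)\le1/6$. For example, for $\theta=17/32$ and $g=0,1,2$ the values
of $\psi(4^g\theta)$ are $255/1024$, $7/64$ and $1/4$, so the three labels are
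$0,1,0$. This leads to the following explicit bound.

\begin{lemma}\label{lem:shatter}
Let $m,s,b,L\ge1$ and $B\ge2$ be integers with $4^{b-1}\le B^L$. Then
$$
V_+\big(2m+L(B+1)+3s,\ 2L+3s+5\big)\ge msb.
$$
\end{lemma}

One can take $m$ of the order $k$, both $s$ and $L$ of the order $d$, and $B$ of
the order $k/d$. Then $b$ is of the order $d\ln(ke/d)$, and counting supports
shows that this cannot be improved.

\begin{theorem}\label{th:vc}
There are absolute constants $C_1,C_2>0$ such that for all $k\ge1$ and $d\ge4$,
$$
C_1\,\Lambda(k,d)\le V(k,d)\le C_2\,\Lambda(k,d).
$$
In particular, $V(k,d)$ is of the order $kd^2\ln(ke/d)$ for $k\ge d$.
\end{theorem}

The main contribution is the lower bound. The upper bound follows the approach of
Kupavskii (2020) and replaces his $\ln k$ by $\ln(ke/d)$. For $k=2d$ the
VC-dimension is of the order $d^3$, while for polytopes with $2d$ facets it is of
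the order $d^2\ln d$.

The condition $d\ge4$ cannot be dropped. In $\R^3$ a polytope with $k$ vertices
is an intersection of $O(k)$ half-spaces, and such intersections have VC-dimension
$O(k)$ (Dobkin and Gunopulos, 1995).

\section{Misclassification excess risk bounds}\label{sec:risk}

Suppose that $\eta^*\in\cC(k_0,d)$ for an unknown $k_0$, and let
$\widehat R_n(\eta)$ be the proportion of training points misclassified by
$\eta$. Theorem~\ref{th:vc} tells us how to penalize the number of vertices.
Define
\begin{equation}\label{eq:pen}
(\widehat k,\widehat\eta)\in\mathop{\arg\min}_{k\ge1,\ \eta\in\cC(k,d)}
\big\{\widehat R_n(\eta)+Pen(k)\big\},\qquad
Pen(k)=C_0\sqrt{\frac{\Lambda(k,d)}{n}},
\end{equation}
where $C_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{th:risk}
Let $d\ge4$. There are absolute constants $C_3,C_4>0$ such that the following
holds, where the suprema are over all distributions of $(X,Y)$ with
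$\eta^*\in\cC(k_0,d)$.
\begin{enumerate}
\item For every $k_0\ge1$, the classifier (\ref{eq:pen}) satisfies
$$
\sup\,\cE(\widehat\eta,\eta^*)\le C_3\sqrt{\frac{\Lambda(k_0,d)}{n}}.
$$
\item If $k_0\ge2$ and $n\ge C_2\Lambda(k_0,d)$, every classifier $\tilde\eta$
based on the sample satisfies
$$
\sup\,\cE(\tilde\eta,\eta^*)\ge C_4\sqrt{\frac{\Lambda(k_0,d)}{n}}.
$$
\end{enumerate}
\end{theorem}

For noiseless labels, the optimal sample size in a class of VC-dimension $V\ge2$
is of the order $(V+\ln(1/\delta))/\epsilon$ (Ehrenfeucht {\em et al.}, 1989;
Hanneke, 2016). Theorem~\ref{th:vc} therefore gives the following.

\begin{corollary}
Let $k\ge d\ge4$, and let $\epsilon,\delta>0$ be smaller than a suitable absolute
constant. The number of noiseless observations that is necessary and sufficient
to learn $\cC(k,d)$ under an arbitrary distribution, with error $\epsilon$ and
confidence $1-\delta$, is of the order
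$$
\frac1\epsilon\left(kd^2\ln\frac{ke}{d}+\ln\frac1\delta\right).
$$
\end{corollary}

These statements concern sample size only. Long and Warmuth (1994) showed that,
under a cryptographic assumption, this class cannot be learned in polynomial
time.

\section{Tighter bounds under a margin condition}\label{sec:margin}

The design points in Lemma~\ref{lem:shatter} lie close to the boundary of the
polytope. We now determine how close they need to be. Say that a finite subset of
the Euclidean unit ball is {\em shattered with margin} $\gamma$ if for every
labeling there is a polytope in the unit ball, with at most $k$ vertices, that
contains the positive points and is at distance at least $\gamma$ from the
negative ones. Let $V_\gamma(k,d)$ be the largest size of such a set.

\begin{theorem}\label{th:margin}
There is an absolute constant $C_5$ such that for $k\ge d\ge16$ and
$0<\gamma\le k^{-C_5}$, up to absolute constant factors, $V_\gamma(k,d)$ equals
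$$
kd\,\min\left(\ln\frac1\gamma,\ d\ln\frac{ke}{d}\right).
$$
\end{theorem}

Thus, as the margin shrinks, the dimension grows in proportion to the number of
digits needed to write down the vertices. The growth stops when the number of
digits per coordinate reaches the order of the complexity penalty $d\ln(ke/d)$.

\section{Binary design}\label{sec:binary}

Although the vertices need high precision, the features do not.

\begin{theorem}\label{th:cube}
There is an absolute constant $C_6>0$ such that for $2\le d\le k\le2^{d/32}$ the
class $\cC(k,d)$ shatters a subcube of $\{0,1\}^d$ with at least
$C_6\,kd^2\ln(ke/d)$ points.
\end{theorem}

Some exponential restriction on $k$ is needed here, since the cube has only $2^d$
points.

The {\em extension complexity} of a polytope $P$ is the smallest number of facets
of a polytope that has $P$ as an affine image. Following Hrube\v{s} and
Talebanfard (2023), for $A\subseteq\{0,1\}^\nu$ let $\sep(A)$ be the smallest
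extension complexity of a polytope $P\subset\R^\nu$ with $P\cap\{0,1\}^\nu=A$.
Shattering a whole subcube means representing every Boolean function on it, so
our construction also determines the worst case of $\sep(A)$.

\begin{theorem}\label{th:sep}
There are absolute constants $C_7,C_8>0$ such that for all $\nu\ge3$,
$$
C_7\,2^{\nu/3}\le\max_{A\subseteq\{0,1\}^\nu}\sep(A)\le C_8\,2^{\nu/3}.
$$
\end{theorem}

This reduces their upper bound $O(2^{\nu/2})$ by an exponential factor and
removes the $o(1)$ from the exponent of their lower bound.

\section*{Appendix}

Below, $c$ and $C$ denote positive absolute constants whose values may change from
one occurrence to the next, and ${\bf e}_i$ denotes a standard basis vector.

\subsection*{Appendix A: Proof of Lemma \ref{lem:blocks}}

For $l\le L$, let $t_l$ and $u_l$ be the forms $t$ and $u$ built from the first
$l$ blocks. For $l\ge2$ and $Q=B^{l-1}$, the $l$-th linking equation in
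(\ref{eq:blocks}) and the definition of $u$ read
\begin{equation}\label{eq:rec}
t_{l-1}=Q\sum_a o_a\,y_{la},\qquad u_l=u_{l-1}+Q^2\sum_a(a^2-o_a)\,y_{la}.
\end{equation}
We use the identity
\begin{equation}\label{eq:identity}
\big((1-v)A_0+vA_1\big)^2=(1-v)A_0^2+vA_1^2-v(1-v)(A_1-A_0)^2.
\end{equation}

\noindent{\em The value is attained.} We argue by induction on $L$. For $L=1$,
take the probability vector on $\{\lfloor\tau\rfloor,\lceil\tau\rceil\}$ with mean
$\tau$. Its second moment is $\tau^2+\psi(\tau)$.

For $L\ge2$, let $Q=B^{L-1}$ and write $\tau=Q((1-v)A_0+vA_1)$, where
$v\in[0,1]$ and $A_0,A_1\in\{0,\ldots,B\}$ are adjacent integers, with $A_0$ even
and $A_1$ odd. Put the weights $1-v$ and $v$ on $A_0$ and $A_1$ in the last block.
By induction, choose the other blocks so that $t_{L-1}=Qv$ and
$u_{L-1}=Q^2v^2+\psi(Qv)$. Then $y\in\cY$ and $t(y)=\tau$. Since
$\tau=QA_0\pm Qv$ and $\psi$ is even and 1-periodic, $\psi(Qv)=\psi(\tau)$. By
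(\ref{eq:rec}) and (\ref{eq:identity}),
$$
u(y)=Q^2\big((1-v)A_0^2+vA_1^2-v+v^2\big)+\psi(\tau)=\tau^2+\psi(\tau).
$$

\noindent{\em No smaller value is possible.} Fix $y\in\cY$. We construct random
variables $T_l\in\{0,1,\ldots,B^l\}$ with $ET_l=t_l$ and $ET_l^2\le u_l$. Let
$T_1$ have the distribution $y_1$.

Given $T_{l-1}$, let $Q=B^{l-1}$ and $v=T_{l-1}/Q\in[0,1]$. By (\ref{eq:rec}),
$Ev$ is the mass that $y_l$ gives to odd numbers. Independently of $T_{l-1}$, draw
$A_0$ from $y_l$ conditioned on even values and $A_1$ from $y_l$ conditioned on
odd values. If one of these events has zero mass, set $A_0=0$ or $A_1=1$,
respectively. Define
$$
T_l=Q\big((1-v)A_0+vA_1\big)=QA_0+T_{l-1}(A_1-A_0).
$$
This is an integer in $[0,B^l]$, and $ET_l=Q\sum_aa\,y_{la}=t_l$. Since
$|A_1-A_0|\ge1$, (\ref{eq:identity}) gives
$$
ET_l^2\le Q^2E\big((1-v)A_0^2+vA_1^2-v\big)+ET_{l-1}^2
\le Q^2\sum_a(a^2-o_a)\,y_{la}+u_{l-1}=u_l.
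$$

Finally, let $\tau=t(y)$ and $j=\lfloor\tau\rfloor$. Since $T_L$ is an integer,
$(T_L-j)(T_L-j-1)\ge0$. Hence
$$
u(y)\ge ET_L^2\ge(2j+1)\tau-j(j+1)=\tau^2+\psi(\tau).
$$

\subsection*{Appendix B: VC-dimension bounds}

\subsubsection*{B1: Proof of Lemma \ref{lem:shatter}}

Index the design points by triples $(i,j,g)$ with $1\le i\le m$, $1\le j\le s$
and $0\le g\le b-1$. Given arbitrary labels $\omega_{ijg}\in\{0,1\}$, define
$$
\theta_{ij}=\frac12\sum_{g=0}^{b-1}4^{-g}(1-\omega_{ijg})\in[0,\tfrac23].
$$
Then $0\le4^g\theta_{ij}\le B^L$. The fractional part of $4^g\theta_{ij}$ lies in
$[0,\frac16]$ if $\omega_{ijg}=1$ and in $[\frac12,\frac23]$ if $\omega_{ijg}=0$.
Therefore
\begin{equation}\label{eq:digits}
\psi(4^g\theta_{ij})\le\tfrac5{36}\ \text{ if }\omega_{ijg}=1,\qquad
\psi(4^g\theta_{ij})\ge\tfrac29\ \text{ if }\omega_{ijg}=0.
\end{equation}

Let $M=B^{2L}$. To a triple $(i_0,j_0,g_0)$ we associate a system in nonnegative
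variables $y$ and $\alpha,\alpha'\in\R^m$. It consists of (\ref{eq:blocks}), the
six equations
\begin{equation}\label{eq:address}
\sum_{i=1}^m\alpha_i\,(1,i,i^2)=4^{g_0}(1,i_0,i_0^2),\qquad
\sum_{i=1}^m\alpha'_i\,(1,i,i^2)=16^{g_0}(1,i_0,i_0^2),
\end{equation}
and, for each $j=1,\ldots,s$, the three linear inequalities
\begin{equation}\label{eq:read}
\pm\Big(t(y)-\sum_{i=1}^m\alpha_i\theta_{ij}\Big)\le M\,I\{j\ne j_0\},\qquad
u(y)-\sum_{i=1}^m\alpha'_i\theta_{ij}^2\le\frac16+M\,I\{j\ne j_0\}.
\end{equation}
After adding $3s$ slack variables, the system has the form $W\beta=x$,
$\beta\ge0$, with $2L+3s+5$ rows and $2m+L(B+1)+3s$ columns. The matrix $W$
depends on the labels but not on the triple. The vector $x$ depends on the triple
but not on the labels. It remains to show that the system is feasible if and only
if $\omega_{i_0j_0g_0}=1$.

The equations (\ref{eq:address}) imply $\sum_i\alpha_i(i-i_0)^2=0$, and likewise
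for $\alpha'$. So their only nonnegative solution is
$\alpha=4^{g_0}{\bf e}_{i_0}$, $\alpha'=16^{g_0}{\bf e}_{i_0}$. With
$\tau=4^{g_0}\theta_{i_0j_0}$, the inequalities (\ref{eq:read}) for $j=j_0$ become
$$
t(y)=\tau,\qquad u(y)\le\tau^2+\tfrac16.
$$
By Lemma~\ref{lem:blocks} and (\ref{eq:digits}), they have a solution $y\in\cY$
exactly when $\omega_{i_0j_0g_0}=1$. Any such solution also satisfies
(\ref{eq:read}) for $j\ne j_0$, because both $\tau$ and $4^{g_0}\theta_{i_0j}$ lie
in $[0,B^L]$ and $u(y)\le M+\frac16$. Hence the $msb$ vectors $x$ are shattered.

\subsubsection*{B2: The lower bound in Theorem \ref{th:vc}}

For $k<16$ the bound follows from $V(k,d)\ge1$. Let $k\ge16$.

\medskip\noindent{\em Case 1.} $d\ge16$. With $r=\min(k,d)$, set
\begin{equation}\label{eq:choice}
m=\lfloor k/4\rfloor,\qquad s=L=\lfloor r/16\rfloor,\qquad
B=\lfloor k/(8s)\rfloor\ge\lfloor2k/r\rfloor\ge2.
\end{equation}
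Then $2L+3s+5\le d$ and
$$
2m+L(B+1)+3s+1\le\frac k2+\frac k8+\frac k4+1\le k.
$$
The largest $b$ with $4^{b-1}\le B^L$ exceeds $\frac12L\log_2B$. By
(\ref{eq:cones}) and Lemma~\ref{lem:shatter},
$$
V(k,d)\ge\tfrac12\,msL\log_2B\ge c\,kr^2\ln\frac{ke}{r}.
$$

\noindent{\em Case 2.} $4\le d<16$. By monotonicity it suffices to prove that
\begin{equation}\label{eq:four}
V(2^q+4,4)\ge q\,2^{q-1}\qquad\text{for all }q\ge1.
\end{equation}
We first give a proof of the fact about dyadic rectangles that we borrow from
Pach and Tardos (2013) and Kupavskii, Mustafa and Pach (2016).

Let $f_1,\ldots,f_q$ be arbitrary Boolean functions of $q-1$ variables. For
$\xi\in\{0,1\}^q$, define $\zeta(\xi)\in\{0,1\}^q$ recursively by
\begin{equation}\label{eq:switch}
\zeta_j=\xi_{q+1-j}+f_j(\xi_1,\ldots,\xi_{q-j},\zeta_1,\ldots,\zeta_{j-1})
\pmod 2,\qquad j=1,\ldots,q.
\end{equation}
Fix $j$ and strings $a\in\{0,1\}^{q-j}$ and $a'\in\{0,1\}^{j-1}$. There is exactly
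one $\xi$ that begins with $(a,1)$ and for which $\zeta(\xi)$ begins with $a'$.
Indeed, the equations (\ref{eq:switch}) with indices $j-1,\ldots,1$ determine
$\xi_{q+2-j},\ldots,\xi_q$ in turn. For this $\xi$ we have $\zeta_j=1$ if and only
if $f_j(a,a')=0$.

Now read strings as integers, with the first bit most significant. The pairs
$(\xi,\zeta)$ with prefixes $(a,1)$ and $(a',1)$ form a rectangle
$[\xi_-,\xi_+]\times[\zeta_-,\zeta_+]$ of the integer grid. We have shown that it
contains one of the $2^q$ points $(\xi,\zeta(\xi))$ if and only if $f_j(a,a')=0$.
There are $q2^{q-1}$ such rectangles, and by the choice of $f_1,\ldots,f_q$ we can
make any prescribed subfamily the set of occupied ones.

Let $D=2^{q+2}$. Map the points and the rectangles, respectively, to
$$
w_\xi=\big(D^{\xi},D^{-\xi},D^{\zeta(\xi)},D^{-\zeta(\xi)}\big),\qquad
x=2\big(D^{\xi_+},D^{-\xi_-},D^{\zeta_+},D^{-\zeta_-}\big),
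$$
and let $P=\conv\{w_\xi\}+[0,\infty)^4$. If a rectangle contains
$(\xi,\zeta(\xi))$, then $w_\xi<x$ in each coordinate, so $x$ is interior to $P$.
Conversely, if $x\in P$, some $w_\xi$ has weight at least $2^{-q}$ in a
representation of $x$, whence $w_\xi\le2^qx$. Since $2^{q+1}<D$ and all the
exponents are integers, the rectangle contains $(\xi,\zeta(\xi))$.

To obtain a polytope, let $P_T$ be the convex hull of all the $w_\xi$ and the four
points $w_0+T{\bf e}_i$, $1\le i\le4$. The sets $P_T\subset P$ increase with $T$.
Their union is convex and dense in $P$, so it contains the interior of $P$. For
large $T$, therefore, $P_T$ contains exactly those $x$ that correspond to occupied
rectangles. This proves (\ref{eq:four}).

\subsubsection*{B3: The upper bound in Theorem \ref{th:vc}}

By (\ref{eq:cones}) and the inequality $\Lambda(k,d+1)\le4\Lambda(k,d)$, it is
enough to show that
\begin{equation}\label{eq:coneupper}
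V_+(k,d)\le C\Lambda(k,d)\qquad\text{for all }k,d\ge1.
\end{equation}
We use Warren's theorem in the following form (Goldberg and Jerrum, 1995): if
$J\ge q$, then $J$ real polynomials of degree at most $D$ in $q$ variables produce
at most $(8eDJ/q)^q$ sign vectors in $\{-1,0,1\}^J$.

Let first $k\ge d$. A vector $x\ne0$ lies in the cone generated by $W$ if and only
if it is a nonnegative combination of a linearly independent set $S$ of columns.
This means that some minor of $W_S$ of order $|S|$ is nonzero, all minors of
$(W_S,x)$ of order $|S|+1$ vanish, and the corresponding ratios in Cramer's rule
are nonnegative. So the label of $x$ is determined by the signs of the minors of
$(W,x)$. They are polynomials of degree at most $d$ in the $kd$ entries of $W$,
and their number is at most
$$
F=\sum_{j=0}^d\binom dj\binom{k+1}{j}=\binom{k+d+1}{d}
\le\left(\frac{3ek}{d}\right)^d.
$$
Suppose that $z\,kd$ points are shattered, where $z\ge4$. Warren's theorem gives
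$2^z\le8edFz\le8edF\,2^{z/2}$. Hence $z\le2\log_2(8edF)\le Cd\ln(ke/d)$, as
required.

Let now $k<d$. A shattered set lies in one of the cones, so its span $U$ has
dimension at most $k$. Fix a linear injection of $U$ into $\R^{2k}$. For every
$W$ it extends to a linear injection of $U+\operatorname{span}(W)$ into $\R^{2k}$,
which preserves all the labels. Thus $V_+(k,d)\le V_+(2k,2k)\le Ck^3$.

\subsection*{Appendix C: Proof of Theorem \ref{th:risk}}

Given Theorem~\ref{th:vc}, the argument is standard. Let
$\Delta_k=\sup_{\eta\in\cC(k,d)}|\widehat R_n(\eta)-R(\eta)|$. Then
$E\Delta_k\le C\sqrt{V(k,d)/n}$ (Boucheron, Bousquet and Lugosi, 2005, Section 3).
By the bounded differences inequality, for $z\ge0$,
$$
P\Big(\Delta_k>E\Delta_k+\sqrt{(k+z)/n}\Big)\le e^{-2(k+z)}.
$$
Let $Z=\sup_k(\Delta_k-Pen(k))_+$. Since $k\le\Lambda(k,d)$, for large $C_0$
Theorem~\ref{th:vc} and a union bound give $P(Z>\sqrt{z/n})\le e^{-2z}$. Hence
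$EZ\le n^{-1/2}$. By (\ref{eq:pen}),
$$
R(\widehat\eta)\le\widehat R_n(\widehat\eta)+Pen(\widehat k)+Z
\le\widehat R_n(\eta^*)+Pen(k_0)+Z,
$$
and taking expectations proves the first statement.

For a class of VC-dimension $V$ with $2\le V\le n$, the minimax excess risk over
the distributions whose Bayes rule belongs to the class is at least $c\sqrt{V/n}$
(Massart and N\'ed\'elec, 2006, Theorem 4). The second statement now follows from
Theorem~\ref{th:vc}.

\subsection*{Appendix D: Proof of Theorem \ref{th:margin}}

\noindent{\em Upper bound.} Round the vertices to a $\gamma/3$-net of the unit
ball with at most $(9/\gamma)^d$ points. Two polytopes with the same rounded
vertices are at Hausdorff distance less than $\gamma$, so they cannot realize
different labelings with margin $\gamma$. Hence
$V_\gamma(k,d)\le kd\log_2(9/\gamma)$. Also, $V_\gamma(k,d)\le V(k,d)$.

\medskip\noindent{\em Lower bound.} Take $m,s,B$ as in (\ref{eq:choice}), but
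allow any $1\le L\le s$. Let $N=B^L$ and $H=kN$. We show that the construction of
Appendix B1, after rescaling, has margin at least $H^{-C}$.

The entries of $W$, of the design points, and of the feasible vectors $\beta$ for
the positive points are at most $H^C$ in absolute value. So in passing from the
cone to the polytope in (\ref{eq:cones}) we may take $T=H^C$, and everything lies
in a ball of radius $H^C$. It remains to bound the distance from a negative point
$x$, indexed by $(i_0,j_0,g_0)$, to the cone.

Suppose that $\beta\ge0$ and $\|W\beta-x\|_\infty\le\delta\le1/2$. Then each
constraint in (\ref{eq:blocks}), (\ref{eq:address}) and (\ref{eq:read}) is
violated by at most $\delta$. From (\ref{eq:address}),
$\sum_i\alpha_i(i-i_0)^2\le4k^2\delta$, and likewise for $\alpha'$. Therefore
\begin{equation}\label{eq:approx}
\|\alpha-4^{g_0}{\bf e}_{i_0}\|_1\le9k^2\delta,\qquad
\|\alpha'-16^{g_0}{\bf e}_{i_0}\|_1\le9k^2\delta.
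\end{equation}

Next, we replace $y$ by a nearby $y'\in\cY$, working from the last block to the
first. Let $y'_L$ be $y_L$ normalized to have unit sum, so that
$\|y'_L-y_L\|_1\le\delta$. Suppose that $y'_l$ is a probability vector with
$\|y'_l-y_l\|_1\le\epsilon$, where $\epsilon\ge\delta$. After normalization, the
mean of $y_{l-1}$ is within $\delta+B\delta+B\epsilon$ of the required value
$B\sum_ao_ay'_{la}\in[0,B]$. We correct it by moving mass from other points to the
endpoint $0$ or $B$. Each unit of moved mass changes the mean by at least one, so
the resulting vector satisfies
$$
\|y'_{l-1}-y_{l-1}\|_1\le\delta+2(\delta+B\delta+B\epsilon)\le6B\epsilon.
$$
Thus $\|y'_l-y_l\|_1\le(6B)^L\delta\le N^4\delta$ for all $l$.

Let $\tau=4^{g_0}\theta_{i_0j_0}$. By (\ref{eq:approx}) and (\ref{eq:read}) for
$j=j_0$,
$$
|t(y')-\tau|\le H^C\delta,\qquad u(y')\le\tau^2+\tfrac16+H^C\delta.
$$
The function $z^2+\psi(z)$ is $(2N+1)$-Lipschitz on $[0,N]$. Hence
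Lemma~\ref{lem:blocks} and (\ref{eq:digits}) give
$\frac29\le\psi(\tau)\le\frac16+H^C\delta$, and so $\delta\ge H^{-C}$.

We have shown that at least $\frac12msL\log_2B$ points are shattered with margin
$(kB^L)^{-C_*}$, for an absolute constant $C_*$. Let $C_5=2C_*$, and take the
largest $L\le s$ with $(kB^L)^{-C_*}\ge\gamma$. It exists because $B\le k$ and
$\gamma\le k^{-2C_*}$. If $L=s$, the number of points is at least
$c\,kd^2\ln(ke/d)$. Otherwise
$$
B^{2L}\ge B^{L+1}>\gamma^{-1/C_*}/k\ge\gamma^{-1/(2C_*)},
$$
and it is at least $c\,kd\ln(1/\gamma)$.

\subsection*{Appendix E: Binary design}

We modify the system of Appendix B1 so that the triple is specified in binary.
Let $m=2^{\nu_1}$, $s=2^{\nu_2}$ and $b=2^{\nu_3}$, with $4^{b-1}\le B^L$, and let
$\nu=\nu_1+\nu_2+\nu_3$. Fix bijections, all denoted by $\bin$, from the three
index sets onto the corresponding binary cubes. For
$z=(z^{(1)},z^{(2)},z^{(3)})\in\R^\nu$, introduce further nonnegative variables
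$\rho\in\R^s$ and $\sigma\in\R^b$, and replace (\ref{eq:address}) by
\begin{gather}
\sum_j\rho_j\,(1,\bin(j))=(1,z^{(2)}),\qquad
\sum_g\sigma_g\,(1,\bin(g))=(1,z^{(3)}),\label{eq:e1}\\
\sum_i\alpha_i=\sum_g4^g\sigma_g,\qquad
\sum_i\alpha'_i=\sum_g16^g\sigma_g,\label{eq:e2}\\
\sum_{i:\,\bin(i)_h=1}(\alpha_i+\alpha'_i)\le2Mz^{(1)}_h,\qquad
\sum_{i:\,\bin(i)_h=0}(\alpha_i+\alpha'_i)\le2M(1-z^{(1)}_h)
\quad(1\le h\le\nu_1).\label{eq:e3}
\end{gather}
Keep (\ref{eq:blocks}), and in (\ref{eq:read}) replace $I\{j\ne j_0\}$ by
$1-\rho_j$. Call the resulting system $S(z)$. All its constraints are jointly
affine in $z$ and the variables.

Let $z=(\bin(i_0),\bin(j_0),\bin(g_0))$. The vertices of a cube are its extreme
points, so (\ref{eq:e1}) forces $\rho={\bf e}_{j_0}$ and $\sigma={\bf e}_{g_0}$.
The inequalities (\ref{eq:e3}) force $\alpha_i=\alpha'_i=0$ for $i\ne i_0$. Then
(\ref{eq:e2}) gives $\alpha_{i_0}=4^{g_0}$ and $\alpha'_{i_0}=16^{g_0}$, and these
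values satisfy (\ref{eq:e3}) because their sum is at most $2M$. As in Appendix B1,
\begin{equation}\label{eq:binary}
S(z)\ \text{is feasible}\quad\Longleftrightarrow\quad\omega_{i_0j_0g_0}=1.
\end{equation}
The system has $2m+L(B+1)+s+b$ nonnegative variables, $2L+\nu_2+\nu_3+3$ equations
and $3s+2\nu_1$ further inequalities.

\subsubsection*{E1: Proof of Theorem \ref{th:cube}}

Add slack variables to $S(z)$. Add also $\nu+1$ nonnegative variables, set equal
to $1,z_1,\ldots,z_\nu$ by new equations, and use them to make all the other
equations homogeneous. The system becomes $W\beta=(1,z,0,\ldots,0)$, $\beta\ge0$,
where $W$ does not depend on $z$. It has at most $2L+3s+3\nu+4$ rows and at most
$2m+L(B+1)+4s+b+3\nu+1$ columns. By (\ref{eq:binary}), the subcube
$\{(1,z,0,\ldots,0):z\in\{0,1\}^\nu\}$ is shattered.

The assumptions imply $d\ge32$. Take $L=\lfloor d/32\rfloor$ and
$B=\lfloor k/(16L)\rfloor\ge\lfloor2k/d\rfloor$. Let $m,s,b$ be the largest powers
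of two with $m\le k/8$, $s\le d/32$ and $4^{b-1}\le B^L$. Then $b\le LB\le k/16$
and $\nu\le3\log_2k\le3d/32$. So there are at most $14d/32+4\le d$ rows and at
most $26k/32+1\le k-1$ columns. Pad with zero rows and pass to polytopes as in
(\ref{eq:cones}), which leaves the design points unchanged. Their number is
$msb\ge c\,kd^2\ln(ke/d)$.

\subsubsection*{E2: Proof of Theorem \ref{th:sep}}

For the upper bound, split $\nu$ into three parts
$\nu_1,\nu_2,\nu_3\le\lceil\nu/3\rceil$, take $B=2$ and $L=2b$, and let the labels
be the indicator of $A$. The system $S(z)$ together with $z\in[0,1]^\nu$ defines a
bounded polyhedron in the variables $(z,\alpha,\alpha',\rho,\sigma,y)$. The number
of its inequalities, including nonnegativity, is
$$
2m+4s+7b+2\nu_1+2\nu\le C\,2^{\nu/3}.
$$
By (\ref{eq:binary}), its projection $P$ onto $z$ satisfies $P\cap\{0,1\}^\nu=A$.

For the lower bound, let $k=\max_A\sep(A)\ge1$. A polytope with at most $k$ facets
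is affinely isomorphic, through the slacks of its facet inequalities, to a set
$\{\beta\in\R^k:\beta\ge0,\ F\beta=f\}$ with $F\in\R^{k\times k}$. The empty set
and a single point also have this form. Let $P$ be the image of this set under
$\beta\mapsto G\beta+g$. Then $z\in P$ if and only if the system
$$
\beta_0=1,\qquad G\beta+g\beta_0=z,\qquad F\beta-f\beta_0=0
$$
has a nonnegative solution $(\beta_0,\beta)$. Hence the $2^\nu$ points
$(1,z,0,\ldots,0)$ with $z\in\{0,1\}^\nu$ are shattered by cones with $k+1$
generators in $\R^{k+\nu+1}$. By (\ref{eq:coneupper}),
$2^\nu\le C(k+1)^3\le8Ck^3$, which completes the proof.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}

\item Abramovich, F. and Grinshtein, V. (2019). High-dimensional classification by
sparse logistic regression. {\em IEEE Trans. Inform. Theory} {\bf 65}.

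\item Amenta, N. and Ziegler, G.M. (1999). Deformed products and maximal shadows of
polytopes. {\em Contemp. Math.} {\bf 223}.

\item Bartlett, P.L., Maiorov, V. and Meir, R. (1998). Almost linear VC-dimension
bounds for piecewise polynomial networks. {\em Neural Comput.} {\bf 10}.

\item Ben-Tal, A. and Nemirovski, A. (2001). On polyhedral approximations of the
second-order cone. {\em Math. Oper. Res.} {\bf 26}.

\item Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M.K. (1989).
Learnability and the Vapnik-Chervonenkis dimension. {\em J. ACM} {\bf 36}.

\item Bogomolov, Y., Fiorini, S., Maksimenko, A. and Pashkovich, K. (2015). Small
extended formulations for cyclic polytopes. {\em Discrete Comput. Geom.} {\bf 53}.

\item Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification:
a survey of some recent advances. {\em ESAIM Probab. Stat.} {\bf 9}.

\item Csik\'os, M., Mustafa, N.H. and Kupavskii, A. (2019). Tight lower bounds on
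the VC-dimension of geometric set systems. {\em J. Mach. Learn. Res.} {\bf 20}.

\item Dobkin, D.P. and Gunopulos, D. (1995). Concept learning with geometric
hypotheses. {\em Proc. 8th Conference on Computational Learning Theory}.

\item Ehrenfeucht, A., Haussler, D., Kearns, M. and Valiant, L. (1989). A general
lower bound on the number of examples needed for learning. {\em Inform. Comput.}
{\bf 82}.

\item Goldberg, P.W. and Jerrum, M.R. (1995). Bounding the Vapnik-Chervonenkis
dimension of concept classes parameterized by real numbers. {\em Mach. Learn.}
{\bf 18}.

\item Hanneke, S. (2016). The optimal sample complexity of PAC learning.
{\em J. Mach. Learn. Res.} {\bf 17}.

\item Hrube\v{s}, P. and Talebanfard, N. (2023). On the extension complexity of
polytopes separating subsets of the Boolean cube. {\em Discrete Comput. Geom.}
{\bf 70}.

\item Kupavskii, A. (2020). The VC-dimension of $k$-vertex $d$-polytopes.
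{\em Combinatorica} {\bf 40}.

\item Kupavskii, A., Mustafa, N.H. and Pach, J. (2016). New lower bounds for
$\epsilon$-nets. {\em Proc. 32nd Symposium on Computational Geometry}.

\item Long, P.M. and Warmuth, M.K. (1994). Composite geometric concepts and
polynomial predictability. {\em Inform. Comput.} {\bf 113}.

\item Massart, P. and N\'ed\'elec, \'E. (2006). Risk bounds for statistical
learning. {\em Ann. Statist.} {\bf 34}.

\item Pach, J. and Tardos, G. (2013). Tight lower bounds for the size of
epsilon-nets. {\em J. Amer. Math. Soc.} {\bf 26}.

\item R\'enyi, A., R\'enyi, C. and Sur\'anyi, J. (1951). Sur l'ind\'ependance des
domaines simples dans l'espace euclidien \`a $n$ dimensions. {\em Colloq. Math.}
{\bf 2}.

\end{list}

\end{document}
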